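\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\bE}{\mathbf E}
\newcommand{\Li}{L^{\infty-}}
\newcommand{\Th}{\overline\Theta}
\newcommand{\hth}{\hat\theta}
\newcommand{\hG}{\hat\Gamma}
\newcommand{\sq}{^{\otimes2}}
\newcommand{\cu}{^{\otimes3}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Higher-order efficiency in non-ergodic statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\it Summary}\quad
We determine which risk functions can be attained up to order $n^{-1}$ in smooth statistical models whose Fisher information may remain random in the limit. The loss is symmetric and bowl-shaped, possibly discontinuous, and the competing estimators are arbitrary. A smooth risk function is attainable exactly when an associated Schr\"odinger operator is nonnegative, and an explicit modification of the maximum likelihood estimator then attains it. The classical theorem that one estimator is higher-order efficient for all such losses does not extend to this setting. Such an estimator exists if and only if, at each parameter value, the limiting third derivative of the log-likelihood either vanishes or is nonrandom together with the information. We compute the exact deficiency of the maximum likelihood estimator. The results apply to the volatility parameter of a multi-dimensional diffusion, where we also give one correction that improves the quasi-maximum likelihood estimator for every loss and every drift.

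\section{Introduction}
Let $\Theta$ be a bounded open convex set in $\R^p$. For $n\in\mathbb N$, let $(P_{n,\theta})_{\theta\in\Th}$ be probability measures having densities $\exp\ell_n(\theta;y)$ with respect to a $\sigma$-finite measure, where $\ell_n$ is smooth in $\theta$. Expectation under $P_{n,\theta}$ is written $E_\theta$. The maximum likelihood estimator (MLE) $\hth$ is a measurable maximizer of $\ell_n$ on $\Th$. Put
\[
\hG=-n^{-1}\partial_\theta^2\ell_n(\hth),\qquad
\hat K=n^{-1}\partial_\theta^3\ell_n(\hth),
\]
and let $(\Gamma,K)$ be the limit in law of $(\hG,\hat K)$. The model is called non-ergodic when $\Gamma$ is random. The main example is the diffusion
\begin{equation}\label{sde}
dX_r=b(X_r,\theta)\,dr+\sigma(X_r,\theta)\,dB_r,\qquad X_0=x_0,
\end{equation}
observed at the times $j/n$, $j=0,\dots,n$.

The first-order theory is well understood. The error $\sqrt n(\hth-\theta)$ is asymptotically mixed normal with variance $\Gamma^{-1}$, and this is optimal; see Jeganathan \cite{Je}, Basawa and Scott \cite{BS}, and, for (\ref{sde}), Genon-Catalot and Jacod \cite{GJ}, Gobet \cite{Go} and Uchida and Yoshida \cite{UY}. Many estimators share this limit. To choose among them one has to study, for a loss function $w$,
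\begin{equation}\label{rho}
\rho_n(T,\theta)=n\,E_\theta\big[w(\sqrt n(T-\theta))-w(\sqrt n(\hth-\theta))\big].
\end{equation}
For independent observations the answer goes back to Fisher and Rao. Given a sufficiently regular competitor, a suitably adjusted MLE $\hth+n^{-1}\beta(\hth)$ is at least as good at the order (\ref{rho}), for all symmetric bowl-shaped losses at once. See Rao \cite{Ra}, Efron \cite{Ef}, Pfanzagl and Wefelmeyer \cite{PW}, Akahira and Takeuchi \cite{AT} and Ghosh \cite{Gh}, and Taniguchi \cite{Ta} for stationary time series.

Higher-order inference for volatility was the motivation of the mixed normal expansions introduced by Yoshida \cite{Y13}. They were developed by Podolskij and Yoshida \cite{PY}, Nualart and Yoshida \cite{NY}, Yamagishi and Yoshida \cite{YY}, and by Yoshida \cite{Y21}, whose paper prompted this one. These expansions have error $o(n^{-1/2})$, so they do not reach the order at which efficient estimators differ. To our knowledge, the non-ergodic counterpart of the Fisher--Rao theorem has not been known.

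This paper settles that question under smoothness and identifiability conditions. Each loss $w$ determines a random matrix $G$ and a random vector $\Xi$, both explicit functions of $(\Gamma,K)$. We prove the following.
\begin{itemize}
\item A smooth function is an asymptotic upper bound of (\ref{rho}) for some estimator if and only if a Schr\"odinger operator with principal part $-2\dv(E[G]\nabla)$ is nonnegative. The estimators $\hth+n^{-1}\hG^{-1}\{\hat\Xi+v(\hth)\}$ attain all such bounds (Theorem \ref{T2}).
\item The MLE is higher-order efficient for $w$ if and only if $\Xi$ is nonrandom. Otherwise its deficiency is a weighted variance of $\Xi$ (Theorem \ref{T3}).
\item If $\Gamma$ is random and $K\not\equiv0$, then no estimator whatever is higher-order efficient for all losses (Theorem \ref{T4}).
\item For the scalar model (\ref{sde}), the MLE is higher-order efficient under squared error if and only if $\sigma^{-2/3}=f_0(x)+f_1(x)f_2(\theta)$. In any dimension, the quasi-maximum likelihood estimator can be improved without knowing the drift (Theorems \ref{T6} and \ref{T7}).
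\end{itemize}

Sections \ref{S2} and \ref{S3} state the results. Section \ref{S4} derives the expansion on which they rest. We realize all the laws $P_{n,\theta}$ on one probability space and change variables in the parameter while the noise is held fixed. This takes the place of Cram\'er's condition and of the Malliavin non-degeneracy of the estimator. Sections \ref{S5}--\ref{S8} contain the proofs.

Several ideas are borrowed. For independent observations, the connection between higher-order optimality and positive solutions of a Schr\"odinger equation is due to Levit \cite{Le}; see also Ghosh and Sinha \cite{GS} and Hartigan \cite{Ha}. Deriving sampling expansions from posterior ones is the Bayesian argument of Bickel and Ghosh \cite{BG}. Varying the parameter with the noise fixed is the basis of Fraser \cite{Fr} and of Lindqvist and Taraldsen \cite{LT}. The cubic Hermite term behind Theorem \ref{T7} appears in the contiguity theorem of Mykland and Zhang \cite{MZ}.

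\section{Higher-order efficiency}\label{S2}
\subsection{Asymptotic expansion of the risk}
Write $\ep=n^{-1/2}$. Brackets denote multilinear forms; for instance $K[u\cu]$ is a scalar and $K[u\sq]$ is a vector. A sequence is bounded in $\Li$ if it is bounded in every $L^r$, and $O(n^{-\infty})$ means $O(n^{-L})$ for every $L$.

Suppose that a probability space $(\Omega,\mathcal F,P)$ carries variables $Y_n^t$ with law $P_{n,t}$, jointly measurable in $t\in\Th$ and the sample point. Let
\[
h_n(s,t)=-n^{-1}\ell_n(s;Y_n^t),\qquad
\Delta_n(t)=-\sqrt n\,(\partial_sh_n)(t,t).
\]
\begin{description}
\item[{[A]}] (i) $h_n$ is smooth on $\Th^2$. For every $k$, the $C^k$-norms of $h_n$ on $\Th^2$ and of $\Delta_n$ on $\Th$ are bounded in $\Li$.

(ii) There are variables $\Lambda_n\ge1$, bounded in $\Li$, such that
\[
h_n(s,t)-h_n(t,t)\ge\Lambda_n^{-1}|s-t|^2-\ep\Lambda_n\qquad(s,t\in\Th).
\]

(iii) For each $t\in\Theta$, $(\partial_s^2h_n(t,t),-\partial_s^3h_n(t,t))$ converges in law to a limit $(\Gamma(t),K(t))$.

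(iv) $P[\sup_t|\partial_s^2h_n(t,t)|>\gamma]=O(n^{-\infty})$ for some constant $\gamma$.
\end{description}
No limit theorem for the score is assumed. Part (i) requires that the data can be generated smoothly in the parameter, which rules out discrete observations. Throughout, $U$ is a connected open set and $D\subset\Theta$ is a compact convex set whose interior contains $\overline U$.

A statement holds \emph{typically} if it holds on events $\Omega_n$ that do not depend on the parameters and satisfy $P[\Omega_n^c]=O(n^{-\infty})$. A sequence of random functions $F_n$ on $D$ is \emph{tame} if, for some such events, $F_n$ is smooth on $\Omega_n$ and $1_{\Omega_n}\|F_n\|_{C^k(D)}$ is bounded in $\Li$ for every $k$. We write $F_n=O_*(r_n)$ if $F_n/r_n$ is tame. A statistic $F$ is identified with the random function $t\mapsto F(Y_n^t)$. Put $\bE[F]=E[1_{\Omega_n}F]$. For tame $F$, this function of $t$ is bounded in every $C^k(D)$, and another choice of $\Omega_n$ changes it by $O(n^{-\infty})$ in these norms.

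A \emph{loss} is an even Borel function $w:\R^p\to[0,\infty)$ of at most polynomial growth such that every set $\{w\le r\}$ is convex and, for some $r_0<r_1$, the set $\{w\le r_0\}$ has an interior point and $\{w\le r_1\}$ is bounded. Examples are $|u|^\alpha$, $\alpha>0$, and the indicator of the complement of a symmetric convex body. The latter gives the comparison of concentration probabilities.

Let $\phi_\Gamma$ be the density of $N(0,\Gamma^{-1})$. For a loss $w$, define
\begin{equation}\label{GXi}
\begin{split}
G&=\int w(u)\,(u\sq-\Gamma^{-1})\,\phi_\Gamma(u)\,du,\\
\Xi&=\frac16\,G^{-1}\int w(u)\big\{K[u\cu]u-3\Gamma^{-1}K[u\sq]\big\}\phi_\Gamma(u)\,du .
\end{split}
\end{equation}
The statistics $\hat G$ and $\hat\Xi$ are obtained by substituting $(\hG,\hat K)$ for $(\Gamma,K)$. For $p=1$, integration by parts gives
\begin{equation}\label{ex}
\Xi=\frac{(\alpha+1)K}{6\Gamma}\ \text{ if }w=|u|^\alpha,\qquad
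\Xi=\frac{c^2K}6\ \text{ if }w=1_{\{|u|>c\}}.
\end{equation}
Section \ref{S5} shows that $\Gamma$ and $G$ are positive definite a.s., that $\hat G$ and $\hat\Xi$ are tame, and that
\[
A=E[G],\qquad \rho^0=\dv E[G\,\Xi]-\tfrac12E\big[G[\Xi\sq]\big]
\]
are smooth functions on $D$. The divergence is taken in the parameter.

\begin{theorem}\label{T1}
Assume {\rm[A]}. Let $T$ be a uniformly bounded sequence of estimators such that $R=n\hG(T-\hth)$ is tame. Then for every loss, uniformly on $U$,
\[
\rho_n(T,\cdot)=\tfrac12\bE\big[\hat G[(R-\hat\Xi)\sq]-\hat G[\hat\Xi\sq]\big]+\dv\bE[\hat GR]+O(n^{-1/2}).
\]
\end{theorem}

\subsection{Attainable risk functions}
From now on an estimator is an arbitrary sequence of $\R^p$-valued statistics. We say that $T$ \emph{attains} $\rho\in C^\infty(U)$ if
\[
\limsup_{n\to\infty}\ \sup_{\theta\in U_0}\{\rho_n(T,\theta)-\rho(\theta)\}\le0
\]
for every compact $U_0\subset U$. For $v\in C^\infty(U;\R^p)$, let
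\[
\theta^{w,v}=\hth+n^{-1}\hG^{-1}\{\hat\Xi+v(\hth)\}.
\]
Here and below, a correction added to an estimator is set to zero when it is undefined or has norm greater than one.

\begin{theorem}\label{T2}
Assume {\rm[A]}. For a loss $w$ and $\rho\in C^\infty(U)$, the following are equivalent.
\begin{enumerate}
\item[(a)] Some estimator attains $\rho$.
\item[(b)] $\displaystyle\int_U\big\{2A[(\nabla\varphi)\sq]+(\rho-\rho^0)\varphi^2\big\}\,d\theta\ge0$ for all $\varphi\in C_c^\infty(U)$.
\item[(c)] $\rho=\rho^0+2\varphi^{-1}\dv(A\nabla\varphi)$ for some positive $\varphi\in C^\infty(U)$.
\end{enumerate}
In case {\rm(c)}, $\rho_n(\theta^{w,v},\cdot)\to\rho$ locally uniformly for $v=2\nabla\log\varphi$.
\end{theorem}

\begin{remark}
By (b), the largest uniform gain over the MLE on $U$ is the smallest Dirichlet eigenvalue of $-2\dv(A\nabla)-\rho^0$. One part of the classical theory does survive. Theorem \ref{T1} shows that the risks of the estimators it covers agree at order $n^{-1/2}$, and Proposition \ref{P} shows that no estimator gains at that order uniformly on an open set.
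\end{remark}

\subsection{Failure of the Fisher--Rao theorem}
We call $T$ \emph{$w$-efficient} if every attainable $\rho$ is attained by one of the adjustments
\[
T+n^{-1}\hG^{-1}v(\hth),\qquad v\in C^\infty(U;\R^p).
\]
When $\Gamma$ is nonrandom these amount to the usual bias adjustments, and the definition expresses the complete class property known as third-order efficiency (second-order in Rao's terminology). By Theorem \ref{T2}, $\theta^{w,0}$ is always $w$-efficient.

\begin{theorem}\label{T3}
Assume {\rm[A]} and let $w$ be a loss. For $\beta,v_0\in C^\infty(U;\R^p)$, put
\[
T=\hth+n^{-1}\{\beta(\hth)+\hG^{-1}v_0(\hth)\},\qquad
v=v_0+A^{-1}E[G(\Gamma\beta-\Xi)].
\]
Then, locally uniformly on $U$,
\begin{equation}\label{def}
\rho_n(T,\cdot)-\rho_n(\theta^{w,v},\cdot)\ \longrightarrow\
\mathfrak d_\beta:=\tfrac12\min_{x\in\R^p}E\big[G[(\Gamma\beta-\Xi-x)\sq]\big].
\end{equation}
The MLE is $w$-efficient if and only if $\Xi(\theta)$ is nonrandom for every $\theta\in U$.
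\end{theorem}

The estimator $\theta^{w,0}$ depends on the loss. The next theorem shows that this cannot be avoided.

\begin{theorem}\label{T4}
Under {\rm[A]}, the following are equivalent.
\begin{enumerate}
\item[(a)] Some estimator is $w$-efficient for every loss $w$.
\item[(b)] Some estimator is $w$-efficient for every loss that is a convex polynomial of degree at most four.
\item[(c)] For each $\theta\in U$, either $K(\theta)=0$ a.s.\ or $(\Gamma(\theta),K(\theta))$ is nonrandom.
\item[(d)] The MLE is $w$-efficient for every loss $w$.
\end{enumerate}
\end{theorem}

\section{Estimation of volatility}\label{S3}
Let $B$ be a $d$-dimensional Brownian motion generating $\mathcal F$. Let $X^t$ be the $\R^d$-valued solution of (\ref{sde}) with $\theta=t$, and $Y_n^t=(X^t_{j/n})_{j\le n}$. Write $S=\sigma\sigma^\top$.
\begin{description}
\item[{[D]}] (i) $b$ and $\sigma$ belong to $C_b^\infty(\R^d\times\R^p)$, and $S$ is uniformly positive definite.

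(ii) $\sup_{t\in\Theta}E[\chi(t)^{-L}]<\infty$ for every $L>0$, where
\[
\chi(t)=\inf_{s\in\Th\setminus\{t\}}\frac1{|s-t|^2}\int_0^1|S(X^t_r,s)-S(X^t_r,t)|^2\,dr .
\]
\end{description}
Part (ii) is a uniform version of the non-degeneracy condition of \cite{UY}. It holds, for example, if $|S(x_0,s)-S(x_0,t)|\ge c|s-t|$ on $\Th^2$ for some $c>0$. Indeed, the inequality then holds with $c/2$ in a ball around $x_0$, and the exit time from this ball has all negative moments, uniformly in $t$.

\begin{theorem}\label{T5}
Under {\rm[D]}, the exact likelihood satisfies {\rm[A]} with $\Gamma(t)=\partial_s^2h_\infty(t,t)$ and $K(t)=-\partial_s^3h_\infty(t,t)$, where
\[
h_\infty(s,t)=\frac12\int_0^1\big\{\tr\big(S(X^t_r,s)^{-1}S(X^t_r,t)\big)+\log\det\big(2\pi S(X^t_r,s)\big)\big\}\,dr.
\]
\end{theorem}

\begin{theorem}\label{T6}
Assume {\rm[D]} with $d=p=1$ and $\sigma>0$.
\begin{enumerate}
\item[(a)] Let $w=|u|^\alpha$. The MLE is $w$-efficient if and only if $\sigma(x,\theta)^{-2/3}=f_0(x)+f_1(x)f_2(\theta)$ on $\R\times U$ for some functions $f_0,f_1,f_2$. At every $\theta$ where $K/\Gamma$ is random, $\mathfrak d_\beta(\theta)>0$ for all $\beta$.
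\item[(b)] Let $\Gamma(\theta)$ be random for each $\theta\in U$. An estimator that is $w$-efficient for every loss exists if and only if $\sigma^{-2/3}$ is affine in $\theta\in U$.
\end{enumerate}
\end{theorem}

For example, let $\sigma^2=e^{\theta g(x)}$ for $\theta\in\Th$, where $g\in C_b^\infty$ is not constant and $g(x_0)\ne0$. Then $K/\Gamma=\int g(X_r)^3dr\big/\int g(X_r)^2dr$ is random. Thus, however the MLE is adjusted as in Theorem \ref{T3}, another estimator has smaller mean squared error by an amount of order $n^{-2}$ at every $\theta\in U$.

These optimality statements concern a specified drift. In practice the drift is often unknown. One then uses the quasi-maximum likelihood estimator $\tilde\theta$, a measurable maximizer on $\Th$ of
\[
\mathbb H_n(s)=\sum_{j=1}^n\log q_0(\mathsf x_j,\xi_j,s),\qquad
\mathsf x_j=X_{(j-1)/n},\quad\xi_j=\sqrt n\,(X_{j/n}-\mathsf x_j),
\]
where $q_0(x,\cdot,s)$ is the density of $N(0,S(x,s))$. We do not determine all attainable risks for unknown drift, but we show that $\tilde\theta$ can be improved. Let
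\[
\mathfrak c(x,z,s)=-\frac14\sum_{k=1}^dz^k\,(\partial_{x^k}S^{-1})(x,s)[z\sq].
\]
Let $\mathfrak h(x,\cdot,s)$ be $\partial_s\mathfrak c(x,\cdot,s)$ minus its projection in $L^2(q_0\,dz)$ on the linear functions of $z$, and let $\mathfrak m(x,s)=\int\mathfrak h\,\mathfrak c\,q_0\,dz$. Define
\[
N_n(s)=\ep\sum_{j=1}^n\{\mathfrak h(\mathsf x_j,\xi_j,s)-\ep\,\mathfrak m(\mathsf x_j,s)\},\qquad
\tilde\theta^+=\tilde\theta-\partial_s^2\mathbb H_n(\tilde\theta)^{-1}N_n(\tilde\theta).
\]
The estimator $\tilde\theta^+$ involves neither the drift nor the loss.

\begin{theorem}\label{T7}
Under {\rm[D]}, for every loss and uniformly in $\theta\in U$,
\[
\rho_n(\tilde\theta,\theta)-\rho_n(\tilde\theta^+,\theta)\to\tfrac12E[\tr(G\Sigma)],\qquad
\Sigma=\int_0^1\!\!\int(\mathfrak h\sq q_0)(X^\theta_r,z,\theta)\,dz\,dr .
\]
The limit is positive unless $\partial_\theta\mathfrak c(\cdot,\cdot,\theta)\equiv0$. For $d=1$, the exception is the case where $\partial_\theta\sigma^{-2}$ does not depend on $x$.
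\end{theorem}

\section{Asymptotic expansion for a measurable function}\label{S4}
Condition [A] is assumed in Sections \ref{S4}--\ref{S7}, and the index $n$ is often dropped. The letter $M$ denotes random variables that are at least one, are bounded in $\Li$ and do not depend on the parameters. It may change from line to line. By Markov's inequality, $M\le n^{1/100}$ typically. We work on $\Omega_n$ for large $n$, and shrink $\Omega_n$ finitely many times without further notice. Put $\eta=n^{-1/10}$.

\subsection{The posterior density}
\begin{lemma}\label{L1}
We have $\hth-t=O_*(\ep)$. The statistics $\hG$, $\hG^{-1}$ and $\hat K$ are tame, and $(\hG,\hat K)$ differs by $O_*(\ep)$ from the pair in {\rm[A](iii)}. Typically, for all $t\in D$, we have $\hG\le2\gamma I$ and
\begin{align}
\partial_s^2h(s,t)&\ge\Lambda^{-1}I&&(|s-\hth|\le\eta),\label{cvx}\\
h(s,t)-h(\hth,t)&\ge|s-\hth|^2/(2\Lambda)&&(s\in\Th).\label{glob}
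\end{align}
\end{lemma}
\begin{proof}
Apply [A](ii) at $s=t+n^{-1/6}e$, $|e|=1$. Taylor's formula gives $\partial_s^2h(t,t)[e\sq]\ge2\Lambda^{-1}-Mn^{-1/6}$. Hence $\partial_s^2h(s,t)\ge\Lambda^{-1}I$ for $|s-t|\le2\eta$. By [A](ii), every minimizer of $h(\cdot,t)$ lies within $\Lambda n^{-1/4}$ of $t$. So the minimizer is unique and solves $\partial_sh(\hth,t)=0$, and (\ref{cvx}) holds.

By the implicit function theorem, the derivatives of $\hth$ in $t$ are polynomials in $\hG^{-1}$ and the derivatives of $h$. Thus $\hth$ is tame, and so is
\[
\sqrt n(\hth-t)=\Big(\int_0^1\partial_s^2h(t+r(\hth-t),t)\,dr\Big)^{-1}\Delta(t).
\]
The assertions on $\hG$ and $\hat K$ follow, the upper bound by [A](iv). Inequality (\ref{glob}) follows from (\ref{cvx}) if $|s-\hth|\le\eta$. Otherwise it follows from [A](ii), because $h(\hth,t)\le h(t,t)$, $|\hth-t|=o(\eta)$ and $\ep\Lambda^2=o(\eta^2)$.
\end{proof}

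Let $\mathcal S$ be the class of sequences of random smooth functions $g$ on $\R^p\times D$ such that, on some typical events, each derivative of $g$ in $(u,t)$ is bounded by $M(1+|u|)^{-k}$ for every $k$. Here $M$ depends on the derivative and on $k$. If $g\in\mathcal S$ and $f$ is measurable with $|f(u)|\le(1+|u|)^m$, then
\begin{equation}\label{conv}
(a,t)\mapsto\int f(a-u)g(u,t)\,du=\int f(u)g(a-u,t)\,du
\end{equation}
is smooth, and each of its derivatives is bounded by $M(1+|a|)^m$.

The posterior density for the uniform prior, given $Y^t$, is
\[
\pi(s,t)=e^{-nh(s,t)}\Big/\int_\Theta e^{-nh(s',t)}ds'.
\]
Fix a smooth $\tau:\R^p\to[0,1]$ that equals one on $\{|x|\le1/2\}$ and has support in $\{|x|<1\}$. Define
\[
\mathfrak p(u,t)=Z(t)^{-1}\tau(\ep u/\eta)\,e^{-n\{h(\hth+\ep u,t)-h(\hth,t)\}},\qquad
\pi^*(s,t)=\ep^{-p}\mathfrak p\big((s-\hth)/\ep,t\big),
\]
where $Z(t)$ makes $\mathfrak p(\cdot,t)$ a probability density.

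\begin{lemma}\label{L2}
There is $\mathfrak r\in\mathcal S$ such that
\begin{equation}\label{post}
\mathfrak p=\phi_{\hG}\cdot\big(1+\tfrac\ep6\hat K[u\cu]\big)+\ep^2\mathfrak r.
\end{equation}
Typically, $(1-e^{-\sqrt n})\pi^*\le\pi\le\pi^*+e^{-\sqrt n}$ on $\Th\times D$.
\end{lemma}
\begin{proof}
For $0\le\kappa\le\ep$ and $|\ep u|\le\eta$, let
\[
\Phi(\kappa,u,t)=\int_0^1(1-r)\,\partial_s^2h(\hth+r\kappa u,t)[u\sq]\,dr.
\]
Then $Z\mathfrak p=\tau(\ep u/\eta)e^{-\Phi(\ep,u,t)}$. By (\ref{cvx}), $\Phi\ge|u|^2/(2\Lambda)$, and each derivative of $\Phi$ is bounded by $M$ times a power of $1+|u|$. Hence each derivative of $e^{-\Phi}$ in $(\kappa,u,t)$ is bounded by $M(1+|u|)^{-k}$ for every $k$. At $\kappa=0$ we have $\Phi=\frac12\hG[u\sq]$ and $\partial_\kappa\Phi=-\frac16\hat K[u\cu]$. Apply Taylor's formula in $\kappa$. The cut-off has bounded derivatives. It may be removed from the two explicit terms, since they decrease rapidly and it equals one for $|u|\le n^{2/5}/2$. This gives
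\[
Z\mathfrak p-e^{-\hG[u\sq]/2}\big(1+\tfrac\ep6\hat K[u\cu]\big)\in\ep^2\mathcal S.
\]
Integration yields $Z=(2\pi)^{p/2}(\det\hG)^{-1/2}+O_*(\ep^2)$. So $Z$ is typically bounded away from zero, and (\ref{post}) follows. Where $\tau(\ep u/\eta)\ne1$, the exponential in $\mathfrak p$ is at most $e^{-n\eta^2/(8\Lambda)}\le\exp(-n^{3/4})$ by (\ref{glob}). This proves the last assertion.
\end{proof}

\begin{lemma}\label{L3}
For every statistic $F\ge0$ and $\theta\in U$,
\begin{equation}\label{B1}
E_\theta[F]\ge(1-e^{-\sqrt n})\,\bE\int_DF(Y^t)\,\pi^*(\theta,t)\,dt.
\end{equation}
For each $c>0$, uniformly in $\theta\in U$ and in statistics with $|F|\le n^c$,
\begin{equation}\label{B2}
E_\theta[F]=\bE\int_DF(Y^t)\,\pi^*(\theta,t)\,dt+O(n^{-\infty}).
\end{equation}
\end{lemma}
\begin{proof}
Since $Y^t$ has density $e^{\ell(t;y)}$, Fubini's theorem gives the exact identity
\[
E_\theta[F]=E\int_\Theta F(Y^t)\,\pi(\theta,t)\,dt.
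\]
With Lemma \ref{L2} this proves (\ref{B1}). Next let $L=1+n\sup|\partial_sh|$, and let $s_0$ minimize $h(\cdot,t)$. The set $s_0+(\Theta-s_0)/L\subset\Th$ has volume $|\Theta|L^{-p}$. On it, $nh(\cdot,t)$ exceeds its minimum by at most $\operatorname{diam}\Theta$. Hence $\pi\le Mn^p$ on the whole of $\Omega$, and $\Omega_n^c$ contributes $O(n^{-\infty})$. For $t\notin D$, the distance $|t-\theta|$ is bounded below, and [A](ii) gives
\[
\pi(\theta,t)=\pi(t,t)\,e^{-n\{h(\theta,t)-h(t,t)\}}\le e^{-\sqrt n}
\]
typically. For $t\in D$ we apply Lemma \ref{L2}.
\end{proof}

\subsection{Expansion of $E_\theta[f(\sqrt n(T-\theta))]$}
The next theorem expresses a sampling expectation through posterior moments.

\begin{theorem}\label{TE}
Let $T$ be a uniformly bounded estimator with $T-t=O_*(\ep)$. Put $a=\sqrt n(T-\hth)$ and, for a multi-index $\nu$,
\[
m_\nu(t)=\int f(a-u)\,(\hth+\ep u-t)^\nu\,\mathfrak p(u,t)\,du.
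\]
Then for all $N,m\in\mathbb N$,
\[
E_\theta\big[f(\sqrt n(T-\theta))\big]=\sum_{|\nu|<N}\frac{(-\partial_\theta)^\nu}{\nu!}\,\bE[m_\nu(\theta)]+O(\ep^N),
\]
uniformly in $\theta\in U$ and in measurable $f$ with $|f(u)|\le(1+|u|)^m$.
\end{theorem}
\begin{proof}
The functions $a$ and $W=\sqrt n(T-t)$ are tame. So $g(z,t)=\mathfrak p(a(t)-z,t)$ belongs to $\mathcal S$, and it vanishes unless $|\ep z|\le2\eta$. By (\ref{B2}), up to $O(n^{-\infty})$ the left-hand side equals
\begin{equation}\label{orb}
\bE\int_D\ep^{-p}f(z(t))\,g(z(t),t)\,dt,\qquad z(t)=\sqrt n\,(T(Y^t)-\theta).
\end{equation}
Fix $z$ with $|\ep z|\le2\eta$, and let $F_\kappa(t)=t+\kappa(W(t)-z)$ for $0\le\kappa\le\ep$. This map is within $o(1)$ of the identity in $C^1(D)$. It is therefore injective, and its image contains a fixed neighborhood of $\overline U$ by the contraction principle. For a function $k$ on $D$, let
\[
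[k]_\kappa=(k/\det\partial F_\kappa)\circ F_\kappa^{-1}
\]
be the density of the image of $k\,dt$ under $F_\kappa$. The equation $z(t)=z$ is equivalent to $F_\ep(t)=\theta$. Changing variables from $t$ to $z(t)$, we find that (\ref{orb}) equals
\[
\bE\int f(z)\,[g(z,\cdot)]_\ep(\theta)\,dz .
\]
For a test function $\varphi$ supported in that neighborhood, $\int\varphi\,[k]_\kappa=\int\varphi(F_\kappa(t))k(t)\,dt$. Differentiation in $\kappa$ gives
\[
\frac1{j!}\,\partial_\kappa^j[k]_\kappa=\sum_{|\nu|=j}\frac{(-\partial_\theta)^\nu}{\nu!}\big[(W-z)^\nu k\big]_\kappa .
\]
Each derivative of $F_\kappa^{-1}$ in $\theta$ is bounded by $M$, uniformly in $\kappa$ and $z$. Hence for $k=g(z,\cdot)$ the right-hand side is at most $M(1+|z|)^{-m-p-1}$ in absolute value. Apply Taylor's formula at $\kappa=0$, with remainder of order $N$, and integrate against $f$. The substitution $u=a-z$ turns $\ep(W-z)$ into $\hth+\ep u-t$, which gives the stated terms.
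\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S5}
\subsection{Positivity of $G$}
We need a quantitative form of Anderson's inequality \cite{An}.

\begin{lemma}\label{L4}
For a loss $w$ there is $c>0$ such that, for $0<\Gamma\le2\gamma I$, $a\in\R^p$ and $r_1\le L\le\infty$,
\[
\int\big\{(w\wedge L)(a-u)-(w\wedge L)(u)\big\}\phi_\Gamma(u)\,du\ge c\,(\det\Gamma)^{3/2}(|a|\wedge1)^2.
\]
\end{lemma}
\begin{proof}
Let $\mu_p$ be the standard Gaussian measure. Let $C$ be a symmetric convex set in the ball of radius $l\le\infty$, and let $x\ne0$. Denote by $k(y)$ the $\mu_{p-1}$-measure of the section $\{u\in C;\,u\cdot x=y|x|\}$. The function $k$ is even. It is log-concave, since marginals of log-concave functions are log-concave (Pr\'ekopa \cite{Pr}). Thus it is nonincreasing in $|y|$, and Chebyshev's inequality for oppositely monotone functions gives
\[
\mu_p(C+x)=e^{-|x|^2/2}\int_{-l}^l\cosh(|x|y)\,k(y)\,\mu_1(dy)
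\le\mu_p(C)\,\frac{\mu_1([-l,l]+|x|)}{\mu_1([-l,l])}.
\]
The ratio is at most one. For $l<\infty$ it is strictly decreasing in $|x|$ and has a negative second derivative at zero, so it is at most $1-c_l(|x|\wedge1)^2$ with $c_l>0$.

With $C_r=\Gamma^{1/2}\{w\le r\}$, the integral in the lemma equals
\[
\int_0^L\{\mu_p(C_r)-\mu_p(C_r+\Gamma^{1/2}a)\}\,dr.
\]
The integrand is nonnegative. For $r_0\le r\le r_1$, the set $C_r$ lies in a fixed ball and $\mu_p(C_r)\ge c(\det\Gamma)^{1/2}$. Finally, $(|\Gamma^{1/2}a|\wedge1)^2\ge c\det\Gamma\,(|a|\wedge1)^2$, since $\Gamma\le2\gamma I$.
\end{proof}

From $\nabla\phi_\Gamma=-\Gamma u\,\phi_\Gamma$ and (\ref{GXi}) we obtain, for $x\in\R^p$,
\begin{equation}\label{id}
\begin{aligned}
\int w\,\nabla\phi_\Gamma&=0,&\qquad\int w\,\nabla^2\phi_\Gamma&=\Gamma G\Gamma,\\
\int w\,\nabla\big((x\cdot u)\phi_\Gamma\big)&=-\Gamma Gx,&\qquad
\frac16\int w\,\nabla\big(K[u\cu]\phi_\Gamma\big)&=-\Gamma G\,\Xi .
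\end{aligned}
\end{equation}
Letting $a\to0$ in Lemma \ref{L4} gives $\Gamma G\Gamma\ge2c(\det\Gamma)^{3/2}I$. The integrals in (\ref{GXi}) are smooth in $(\Gamma,K)$, with derivatives of polynomial growth in $(\Gamma,\Gamma^{-1},K)$. Hence $\hat G$, $\hat G^{-1}$ and $\hat\Xi$ are tame.

By Lemma \ref{L1} and [A](iii), $(\hG,\hat K)$ converges in law to $(\Gamma,K)$ for each $t$. Since $\hG^{-1}$ is tight, $\Gamma$ is positive definite a.s., and so is $G$. For any polynomial in $(\hG,\hat K,\hat G,\hat\Xi)$, the expectation $\bE$ converges pointwise by uniform integrability, and it is bounded in every $C^k(D)$. By the Arzel\`a--Ascoli theorem it converges in every $C^k(D)$, and the limit is smooth. The same holds when several losses are involved. In particular, $A$ and $\rho^0$ are smooth and $A$ is positive definite.

\subsection{The risk formula}
Apply Theorem \ref{TE} with $f=w$ and $N=3$ to $T$ and to $\hth$. The corresponding values of $a$ are $\ep\hG^{-1}R$ and $0$. Since $w$ is even, $m_\nu=\ep^{|\nu|}\Psi_\nu(a)$, where
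\[
\Psi_\nu(a)=\int w(u)\,\big(\sqrt n(\hth-t)+u+a\big)^\nu\,\mathfrak p(u+a,t)\,du .
\]
Let $e_i$ be the $i$-th unit vector. By (\ref{post}) and (\ref{id}),
\begin{gather*}
\nabla\Psi_0(0)=-\ep\,\hG\hat G\hat\Xi+O_*(\ep^2),\qquad
\nabla^2\Psi_0(0)=\hG\hat G\hG+O_*(\ep),\\
\nabla\Psi_{e_i}(0)=-\hG\hat Ge_i+O_*(\ep).
\end{gather*}
We expand in $a$, bounding the remainders by (\ref{conv}). Up to $O_*(\ep^3)$, the value of $m_\nu$ for $T$ minus its value for $\hth$ is
\[
\begin{cases}
\ep^2\big\{\tfrac12\hat G[R\sq]-\hat G[R,\hat\Xi]\big\}&(\nu=0),\\
-\ep^2(\hat GR)_i&(\nu=e_i),\\
0&(|\nu|=2).
\end{cases}
\]
Substitution in Theorem \ref{TE} proves Theorem \ref{T1}.\qed

\medskip
The theorem also applies, locally uniformly on $U$, to corrections involving $v(\hth)$ with $v\in C^\infty(U;\R^p)$. Indeed, given a compact $U_0\subset U$, replace $v$ by a function in $C_c^\infty(U)$ that agrees with it near $U_0$. For $\theta\in U_0$ this changes a bounded estimator with probability $O(n^{-\infty})$, and so changes its risk by $O(n^{-\infty})$. In particular, locally uniformly,
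\begin{equation}\label{rv}
\rho_n(\theta^{w,v},\cdot)\to\rho^0+\tfrac12A[v\sq]+\dv(Av).
\end{equation}

\section{Proof of Theorem \ref{T2}}\label{S6}
\subsection{A lower bound for arbitrary estimators}
Let $T$ be any estimator, and $R=n\hG(T-\hth)$. We measure how far $R-\hat\Xi$ is from being nonrandom by
\[
\delta_n(T,t)=\inf_{x\in\R^p}\bE\Big[1\wedge\tfrac12\hat G[(R-\hat\Xi-x)\sq]\Big](t).
\]

\begin{proposition}\label{P}
For every estimator $T$ and every $\varphi\in C_c^\infty(U)$,
\[
\liminf_{n\to\infty}\int_U\varphi^2\{\rho_n(T,\cdot)-\rho^0-\delta_n(T,\cdot)\}\,d\theta\ge-2\int_UA[(\nabla\varphi)\sq]\,d\theta.
\]
\end{proposition}
\begin{proof}
\emph{Step 1: reduction to the posterior risk.} For $t\in D$, let
\[
\Psi(a)=\int w(a-u)\,\varphi(\hth+\ep u)^2\,\mathfrak p(u,t)\,du,\qquad
\Upsilon_n(t)=n\{\Psi(\ep\hG^{-1}R)-\Psi(0)\}.
\]
Apply (\ref{B1}) to the loss of $T$ and (\ref{B2}) to that of $\hth$, and integrate against $\varphi^2$. This gives
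\begin{equation}\label{red}
\int\varphi^2\rho_n(T,\cdot)\,d\theta\ge(1-e^{-\sqrt n})\int_D\bE[\Upsilon_n(t)]\,dt-o(1).
\end{equation}
Write $\hat\varphi=\varphi(\hth)$. By (\ref{post}),
\begin{equation}\label{dec}
\varphi(\hth+\ep u)^2\mathfrak p=\hat\varphi^2\phi_{\hG}
+\ep\hat\varphi\big\{\tfrac16\hat\varphi\hat K[u\cu]+2\nabla\varphi(\hth)\cdot u\big\}\phi_{\hG}+\ep^2\mathfrak r'
\end{equation}
with $\mathfrak r'\in\mathcal S$. Accordingly $\Psi=\hat\varphi^2\psi_0+\ep\hat\varphi\psi_1+\ep^2\psi_2$, where each $\psi_i$ has the form (\ref{conv}).

\emph{Step 2: a global bound.} We claim that for all $a\in\R^p$ and $t\in D$,
\begin{equation}\label{coer}
n\{\Psi(a)-\Psi(0)\}\ge M^{-1}y^2-My-M,\qquad y=\sqrt n\,|\hat\varphi|\,(|a|\wedge1).
\end{equation}
For $|a|\le1$, this follows from Lemma \ref{L4} applied to $\psi_0$ and from the bounds on $\nabla\psi_1$ and $\psi_2$. Let $|a|>1$. Put $\hat c=c(\det\hG)^{3/2}$ and $L=r_1\vee(2\hat c^{-1}\int w^2\phi_{\hG})$. Then $L\le M$ and $\int(w-w\wedge L)\phi_{\hG}\le\hat c/2$. In $\Psi(a)$, replace $w$ by the smaller function $w\wedge L$. By (\ref{dec}) and Lemma \ref{L4},
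\[
\Psi(a)\ge\hat\varphi^2\{\psi_0(0)+\hat c/2\}-M(\ep|\hat\varphi|+\ep^2).
\]
Since $\Psi(0)\le\hat\varphi^2\psi_0(0)+M(\ep|\hat\varphi|+\ep^2)$, the claim follows. In particular, $\Upsilon_n\ge-M$ on $D$.

\emph{Step 3: the pointwise limit.} Define $v=2\nabla\varphi/\varphi$ where $\varphi\ne0$, and $v=0$ elsewhere. With $\varphi$, $\nabla\varphi$ and $v$ evaluated at $t$, put
\[
V_n(t)=\Upsilon_n(t)-\varphi^2\Big(1\wedge\tfrac12\hat G[(R-\hat\Xi-v)\sq]\Big)+\tfrac12\hat G[(\varphi\hat\Xi+2\nabla\varphi)\sq].
\]
We show that the negative part $V_n(t)^-$ tends to zero in probability for almost every $t$. The set $\{\varphi=0,\nabla\varphi\ne0\}$ is Lebesgue null. If $\varphi(t)=0$ and $\nabla\varphi(t)=0$, then $|\varphi(s)|\le\mathrm{const}\,|s-t|^2$, and so $V_n(t)\ge-n\Psi(0)\ge-M\ep^2$.

Suppose that $\varphi(t)\ne0$. On the event $\{\Upsilon_n(t)\ge\varphi(t)^2\}$ we have $V_n(t)\ge0$. On its complement, (\ref{coer}) and $\hat\varphi\to^p\varphi(t)$ show that $\sqrt n\wedge|\hG^{-1}R|=O_p(1)$, and hence $R=O_p(1)$ there. On this complement, Taylor's formula and (\ref{id}) give
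\begin{align*}
\Upsilon_n(t)&=\tfrac12\varphi^2\hat G[R\sq]-\varphi\,\hat G[R,\varphi\hat\Xi+2\nabla\varphi]+o_p(1)\\
&=\tfrac12\varphi^2\hat G[(R-\hat\Xi-v)\sq]-\tfrac12\hat G[(\varphi\hat\Xi+2\nabla\varphi)\sq]+o_p(1).
\end{align*}
Thus $V_n(t)^-\to^p0$.

\emph{Step 4: integration.} By Step 2, $V_n^-\le M$. Therefore $\liminf_n\int_D\bE[V_n]\,dt\ge0$. The expectation of the term subtracted in $V_n$ is at least $\varphi^2\delta_n(T,\cdot)$. For the last term, an integration by parts gives
\[
\lim_n\frac12\int\bE\big[\hat G[(\varphi\hat\Xi+2\nabla\varphi)\sq]\big]dt
=\int\big\{2A[(\nabla\varphi)\sq]-\rho^0\varphi^2\big\}dt .
\]
Together with (\ref{red}), this proves the proposition.
\end{proof}

\subsection{The equivalences}
If $T$ attains $\rho$, Proposition \ref{P} yields
\begin{equation}\label{key}
\limsup_n\int_U\varphi^2\delta_n(T,\cdot)\le\int_U\big\{2A[(\nabla\varphi)\sq]+(\rho-\rho^0)\varphi^2\big\}
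\end{equation}
for all $\varphi\in C_c^\infty(U)$. Since $\delta_n\ge0$, (a) implies (b).

We now use the Allegretto--Piepenbrink theorem (Agmon \cite{Ag}). On a connected open set, let $\mathcal L=-\dv(a\nabla)+V$ have smooth real coefficients, with $a$ symmetric and positive definite. If $\int\varphi\,\mathcal L\varphi\ge0$ for all test functions, then $\mathcal L\varphi=0$ has a positive solution. The solution is smooth by elliptic regularity. With $a=2A$ and $V=\rho-\rho^0$, this shows that (b) implies (c).

Finally, $\frac12A[v\sq]+\dv(Av)=2\varphi^{-1}\dv(A\nabla\varphi)$ for $v=2\nabla\log\varphi$. So (\ref{rv}) gives the last assertion of the theorem, and (c) implies (a).\qed

\section{Proof of Theorems \ref{T3} and \ref{T4}}\label{S7}
\begin{lemma}\label{L5}
If $T$ is $w$-efficient, then $\delta_n(T,\cdot)\to0$ in Lebesgue measure on $U$.
\end{lemma}
\begin{proof}
Let $\lambda_1$ be the smallest Dirichlet eigenvalue of $-2\dv(A\nabla)$ on $U$, and let $\varphi_1\in H_0^1(U)$ be a positive eigenfunction. By Theorem \ref{T2}, $\rho=\rho^0-\lambda_1$ is attainable. Hence it is attained by some $T'=T+n^{-1}\hG^{-1}v(\hth)$. In (\ref{key}) for $T'$, let $\varphi\to\varphi_1$ in $H_0^1(U)$. The right-hand side tends to zero. Since $0\le\delta_n\le1$, we obtain $\int\varphi_1^2\delta_n(T',\cdot)\to0$.

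For fixed $t\in U$, passing from $T$ to $T'$ adds $v(t)+o_p(1)$ to $R$. The constant is absorbed by the infimum in $\delta_n$, and $y\mapsto1\wedge(y^2/2)$ is Lipschitz. Thus $\delta_n(T',t)-\delta_n(T,t)\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}
For the given $T$ we have $R=\hG\beta(\hth)+v_0(\hth)$. Let $R_\infty=\Gamma\beta+v_0$. The vector $v$ is chosen so that $E[G(R_\infty-\Xi-v)]=0$. Hence the divergence terms in Theorem \ref{T1} have the same limit for $T$ and for $\theta^{w,v}$, and
\[
E\big[G[(R_\infty-\Xi)\sq]\big]=A[v\sq]+E\big[G[(R_\infty-\Xi-v)\sq]\big].
\]
By the same orthogonality, the last term equals $2\mathfrak d_\beta$. This proves (\ref{def}).

If $\Xi$ is nonrandom on $U$, then it is smooth and $\mathfrak d_0=0$. By (\ref{def}) with $\beta=0$ and $v_0=\Xi+v$, every limit (\ref{rv}) is achieved by an adjustment of the MLE. So the MLE is $w$-efficient by Theorem \ref{T2}.

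Conversely, let the MLE be $w$-efficient. By Lemma \ref{L5}, along a subsequence $\delta_n(\hth,t)\to0$ for almost every $t$. Here $R=0$ and $\hat G^{-1}$ is tight, so $\hat\Xi+x_n\to^p0$ for some constants $x_n$. The limit law of $\hat\Xi$ is therefore degenerate. The variance of $\Xi(t)$ is continuous in $t$, so it vanishes on all of $U$.\qed

\subsection{Proof of Theorem \ref{T4}}
Under (c), $\Xi$ is nonrandom for every loss, and Theorem \ref{T3} gives (d). Clearly (d) implies (a), and (a) implies (b).

Assume (b), and let $T$ be the estimator in question. Let $w_1,w_2$ be two of the polynomial losses, with vectors $\Xi_1,\Xi_2$. By Lemma \ref{L5}, along a subsequence and for almost every $t$, there are constants $x_{n,i}$ with $R-\hat\Xi_i-x_{n,i}\to^p0$, $i=1,2$. Subtraction eliminates $R$. As in the preceding proof,
\begin{equation}\label{two}
\Xi_1(\theta)-\Xi_2(\theta)\ \text{ is nonrandom for every }\theta\in U.
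\end{equation}

Fix $\theta$. Take $w(u)=\frac12H_0[u\sq]+\frac14(e\cdot u)^4$, where $H_0$ is positive definite and $e\in\R^p$. Put
\[
g_e=\Gamma^{-1}[e\sq],\qquad k_e=K[(\Gamma^{-1}e)\cu],\qquad
\Xi^0_i=\tfrac12\sum_{j,l}K_{ijl}(\Gamma^{-1})_{jl}.
\]
Integrating by parts in (\ref{id}) and evaluating the Gaussian moments, we find
\[
H:=\Gamma G\Gamma=H_0+3g_e\,e\sq,\qquad
H\Gamma^{-1}\Xi=\frac16\int\nabla w\,K[u\cu]\,\phi_\Gamma=H\Gamma^{-1}\Xi^0+k_e\,e .
\]
With $x=H_0^{-1}e$, we have $Hx=(1+3g_e\,e\cdot x)e$, and hence
\begin{equation}\label{quart}
\Xi-\Xi^0=\frac{k_e\,\Gamma x}{1+3g_e\,e\cdot x}.
\end{equation}
The case $e=0$ shows that $\Xi^0$ belongs to the quadratic loss. Every $x$ with $e\cdot x>0$ arises from some $H_0$. Thus, by (\ref{two}), the vector (\ref{quart}) is nonrandom for all such $e$ and $x$. Replace $x$ by $rx$, divide by $r$ and let $r\downarrow0$. It follows that the matrix $k_e\Gamma$ is nonrandom for every $e$.

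Suppose that $P[K\ne0]>0$. Then $P[k_e\ne0]>0$ for some $e$ with rational coordinates. For this $e$, the constant matrix $k_e\Gamma$ is definite. By (\ref{quart}), $g_e$ is nonrandom. Since $g_e=k_e\,(k_e\Gamma)^{-1}[e\sq]$, the number $k_e$ is nonrandom, and hence so is $\Gamma$. Then $k_{e'}$ is nonrandom for every $e'$, and so is $K$ by polarization. This proves (c).\qed

\section{Proof for Section \ref{S3}}\label{S8}
\subsection{Estimates for the transition density}
For $|\kappa|\le1$, let $q(\kappa,x,\cdot,s)$ be the density of $Z=Z_1$, where
\[
dZ_r=\kappa\,b(x+\kappa Z_r,s)\,dr+\sigma(x+\kappa Z_r,s)\,dB_r,\qquad Z_0=0.
\]
Then $q(0,\cdot)=q_0$. By scaling, under the parameter $t$ the conditional density of $\xi_j$ given the past is $q(\ep,\mathsf x_j,\cdot,t)$. We may therefore take $\ell_n(s)=\sum_j\log q(\ep,\mathsf x_j,\xi_j,s)$. Aronson's Gaussian bounds \cite{Ar} give a constant $c$, independent of $(\kappa,x,s)$, such that
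\begin{equation}\label{aro}
c^{-1}e^{-c|z|^2}\le q(\kappa,x,z,s)\le c\,e^{-|z|^2/c}.
\end{equation}
Let $\mathcal G$ be the class of smooth functions $g(\kappa,x,z,s)$ such that, for every $\delta>0$, $g$ and each of its derivatives are bounded by constant multiples of $e^{\delta|z|^2}$. For $g\in\mathcal G$, put
\[
\bar g(\kappa,x,s,t)=\int g(\kappa,x,z,s)\,q(\kappa,x,z,t)\,dz .
\]

\begin{lemma}\label{L6}
{\rm(a)} $\log q\in\mathcal G$, and $\bar g\in C_b^\infty$ for every $g\in\mathcal G$.

{\rm(b)} Let $g\in\mathcal G$, and let $\mathsf x_j,\xi_j$ be computed from $X^t$. Then every $C^k(\Th^2)$-norm of each of the fields
\begin{gather}
\ep\sum_{j=1}^n\big\{g(\ep,\mathsf x_j,\xi_j,s)-\bar g(\ep,\mathsf x_j,s,t)\big\},\label{f1}\\
\sqrt n\,\Big\{\frac1n\sum_{j=1}^ng(\ep,\mathsf x_j,\xi_j,s)-\int_0^1\bar g(0,X_r^t,s,t)\,dr\Big\}\label{f2}
\end{gather}
is bounded in $\Li$.
\end{lemma}
\begin{proof}
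(a) We represent the derivatives of $q$ by Malliavin weights, as in \cite{Go}. Uniformly in $(\kappa,x,s)$, the variable $Z$ and its derivatives in these parameters are bounded in $\mathbb D^\infty$. By uniform ellipticity, the inverse of its Malliavin covariance matrix is bounded in $\Li$. The integration-by-parts formula (\cite{IW}, Chapter V) has two consequences. First, for $F\in\mathbb D^\infty$, the measure $E[F;Z\in dz]$ has a smooth density $q_F$, bounded by a constant times a Sobolev norm of $F$. Second, $q$ is smooth, and each derivative $\partial^\nu q$ in $(\kappa,x,z,s)$ equals $q_F$ for some $F$ bounded in $\mathbb D^\infty$. Since $q_F/q=E[F\,|\,Z=z]$, Jensen's inequality gives
\[
|\partial^\nu q/q|^{2k}\le q_{F^{2k}}/q\le c_{k,\nu}/q\qquad(k\in\mathbb N).
\]
Take $k$ large and use (\ref{aro}). This bounds $\partial^\nu q/q$ by a multiple of $e^{\delta|z|^2}$ for any $\delta>0$. The derivatives of $\log q$ are polynomials in these ratios. Together with (\ref{aro}), this proves both assertions.

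(b) The solution $X^t$ has a version that is smooth in $t$, and $\sup_{r,t}|\partial_t^\nu X_r^t|$ has all moments (Kunita \cite{Ku}). The equations for the derivatives show that $|r-r'|^{-1/2}\partial_t^\nu(X_r^t-X_{r'}^t)$ is bounded in $\Li$. In particular, so is $\partial_t^\nu\xi_j$. By (\ref{aro}), every $(s,t)$-derivative of a summand in (\ref{f1}) is then bounded in $\Li$, uniformly in $n,j,s,t$. The summands are martingale differences for each $(s,t)$, and hence so are their derivatives. Burkholder's inequality bounds each derivative of (\ref{f1}) in $\Li$, uniformly in $(s,t)$. The same bound holds for the difference of (\ref{f2}) and (\ref{f1}), by $\bar g\in C_b^\infty$ and the increment estimate. Sobolev's inequality turns these pointwise bounds into bounds for the $C^k$-norms.
\end{proof}

\subsection{Proof of Theorem \ref{T5}}
By (\ref{f2}) with $g=\log q$, all $C^k$-norms of $\sqrt n(h_n-h_\infty)$ are bounded in $\Li$. The $C^k$-norms of $h_\infty$ have all moments, and $\partial_s^2h_\infty$ is bounded by a constant. For $g=\partial_s\log q$ we have $\bar g(\kappa,x,t,t)=0$, so $\Delta_n$ is the restriction of (\ref{f1}) to $s=t$. This proves [A](i), (iii) and (iv).

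The difference $h_\infty(s,t)-h_\infty(t,t)$ is an integral of Kullback--Leibler divergences between centered normal laws. By [D](i), it is at least $c\chi_*|s-t|^2$, where $c>0$ and $\chi_*=\inf_{t\in\Th}\chi(t)$. For [A](ii) it remains to show that $\chi_*^{-1}$ has all moments.

For $s\ne t$ and $e=(s-t)/|s-t|$, the quotient in [D](ii) is
\[
\int_0^1\Big|\int_0^1\partial_\theta S\big(X_r^t,t+y(s-t)\big)[e]\,dy\Big|^2dr.
\]
Replace $(s,t)$ by $(1-\kappa)(s,t)+\kappa(\vartheta,\vartheta)$, where $\vartheta\in\Theta$ and $0<\kappa<1$. This leaves $e$ unchanged. It changes the quotient by at most $L\kappa$, where $L=\mathrm{const}\,(1+\sup|\partial_tX_r^t|)$, and we may assume that $L>\chi_*$. As $\vartheta$ varies, the new point $t$ fills a subset of $\Theta$ of volume $\kappa^p|\Theta|$. Hence
\[
\int_\Theta\chi(t)^{-p-1}dt\ge|\Theta|\,\kappa^p(\chi_*+L\kappa)^{-p-1}.
\]
The left-hand side has all moments by [D](ii). Letting $\kappa\downarrow0$ shows that $\chi_*>0$ a.s. The choice $\kappa=\chi_*/L$ then gives $\chi_*^{-1}\le\mathrm{const}\,L^p\int_\Theta\chi^{-p-1}dt$.\qed

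\subsection{Proof of Theorem \ref{T6}}
Let $y=\sigma^{-2/3}$, and denote derivatives in $\theta$ by dots. Differentiating $h_\infty$ gives
\[
\Gamma=\frac92\int_0^1\frac{\dot y^2}{y^2}(X_r,\theta)\,dr,\qquad
K=-\frac{27}2\int_0^1\frac{\dot y\,\ddot y}{y^2}(X_r,\theta)\,dr .
\]
Fix $\theta$, and suppose that $K=c_1\Gamma^2+c_2\Gamma$ a.s.\ for constants $c_1,c_2$. By the support theorem (\cite{IW}, Chapter VI), the law of $X$ has full support among the continuous paths starting at $x_0$. The identity therefore holds for every such path. By bounded convergence, it holds for the path that equals $x$ on $(0,r)$ and $x'$ on $(r,1)$. Along these paths $\Gamma$ and $K$ are affine in $r$.

If $c_1\ne0$, the coefficient of $r^2$ shows that $\dot y^2/y^2$ does not depend on $x$. Then $\Gamma$ and $K$ are nonrandom. By (\ref{ex}), $\mathfrak d_\beta(\theta)=0$ gives an identity of the above form, and so forces $K/\Gamma$ to be nonrandom. This proves the last assertion of (a). The case $c_1=0$ shows that $K/\Gamma=c_2$ a.s.\ if and only if
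\begin{equation}\label{ode}
\partial_\theta(\dot y^2)=-\tfrac23\,c_2\,\dot y^2\qquad\text{for all }x.
\end{equation}

If the MLE is $w$-efficient, Theorem \ref{T3} gives (\ref{ode}) on $U$ with the smooth function $c_2=E[K]/E[\Gamma]$. Then $\dot y(x,\theta)=\dot y(x,\theta_0)\exp(-\frac13\int_{\theta_0}^\theta c_2)$, and $y$ has the stated form. Conversely, let $y=f_0+f_1f_2$. Since $\Gamma>0$, we have $f_1\not\equiv0$, the function $f_2$ is smooth, and $\dot f_2$ does not vanish. So $K/\Gamma=-3\ddot f_2/\dot f_2$ is nonrandom. This proves (a).

By Theorem \ref{T4}, the estimator in (b) exists if and only if $K=0$ a.s.\ on $U$. By (\ref{ode}) with $c_2=0$, this means that $y$ is affine in $\theta$.\qed

\subsection{Proof of Theorem \ref{T7}}
By Taylor's formula, $\log q=\log q_0+\kappa g_1+\kappa^2g_2$, where $g_1=\partial_\kappa\log q|_{\kappa=0}$ and $g_2$ belong to $\mathcal G$. We first compute $g_1$. At $\kappa=0$ we have $Z=\sigma B_1$ and
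\[
\partial_\kappa Z=b+\sum_k\int_0^1(\sigma B_r)^k\,\partial_{x^k}\sigma\,dB_r .
\]
Since $E[\int_0^1B^i_r\,dB^j_r\,|\,B_1]=\frac12(B_1^iB_1^j-\delta_{ij})$, the conditional mean of $\partial_\kappa Z$ given $Z=z$ is
\[
\mu(z)=\tfrac12\sum_kz^k(\partial_{x^k}\sigma)\sigma^{-1}z+\mu_0(x,s),\qquad\mu_0\in C_b^\infty.
\]
Thus $g_1=-q_0^{-1}\dv_z(\mu q_0)=\mu\cdot S^{-1}z-\dv_z\mu$. This is $\mathfrak c$ plus a linear form in $z$. Consequently $\partial_sg_1=\mathfrak h+\mathfrak l(x,s)z$ for a matrix $\mathfrak l\in C_b^\infty$.

The functions $g_1$ and $\mathfrak h$ are odd in $z$. Hence $\bar g_1$ and $\bar{\mathfrak h}$ are $\kappa$ times functions in $C_b^\infty$. By Lemma \ref{L6}, all $C^k(\Th^2)$-norms of $N_n$ and of
\[
\lambda_n:=\ell_n-\mathbb H_n=\ep\sum_jg_1+\ep^2\sum_jg_2,
\]
regarded as functions of $(s,t)$, are bounded in $\Li$. So $-\mathbb H_n/n$ satisfies the estimates in [A]. The proof of Lemma \ref{L1} uses only these, and it gives $\tilde\theta-t=O_*(\ep)$. Comparing the equations $\partial_s\ell_n(\hth)=0$ and $\partial_s\mathbb H_n(\tilde\theta)=0$, we obtain
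\[
n\hG(\tilde\theta-\hth)=-J_n-N_n+O_*(\ep),\qquad
n\hG(\tilde\theta^+-\hth)=-J_n+O_*(\ep).
\]
Here $N_n$ and $J_n:=\partial_s\lambda_n-N_n$ are evaluated at $s=t$. Theorem \ref{T1} now gives
\begin{equation}\label{gain}
\rho_n(\tilde\theta,\cdot)-\rho_n(\tilde\theta^+,\cdot)
=\bE\big[\tfrac12\hat G[N_n\sq]+\hat G[N_n,J_n+\hat\Xi]\big]-\dv\bE[\hat GN_n]+O(\ep).
\end{equation}

Fix $t$. The variables $\hat G$ and $\hat\Xi$ converge in probability. So does
\[
J_n=\sum_j\mathfrak l(\mathsf x_j,t)\,(X_{j/n}-\mathsf x_j)+\frac1n\sum_j(\partial_sg_2+\mathfrak m),
\]
because the first sum tends to a stochastic integral and (\ref{f2}) applies to the second.

Since $\mathfrak h$ is orthogonal to the affine functions in $L^2(q_0\,dz)$, we have $\bar{\mathfrak h}(\ep,x,t,t)=\ep\,\mathfrak m(x,t)+O(\ep^2)$. Hence $N_n$ equals the martingale sum (\ref{f1}) for $g=\mathfrak h$, up to $O(\ep)$. Moreover, $\xi_j$ differs by $O(\ep)$ in every $L^r$ from $\xi_j^0=\sqrt n\,\sigma(\mathsf x_j,t)(B_{j/n}-B_{(j-1)/n})$. By orthogonality of martingale differences,
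\[
N_n=\ep\sum_j\mathfrak h(\mathsf x_j,\xi_j^0,t)+O(\ep)\quad\text{in }L^2.
\]
These summands are conditionally centered and conditionally uncorrelated with the increments of $B$. Their fourth moments are $O(n^{-2})$, and their conditional covariances form a Riemann sum for $\Sigma$. Since the filtration is Brownian, the stable central limit theorem (\cite{JS}, Theorem IX.7.28) shows that $N_n$ converges stably to $\Sigma^{1/2}\zeta$, where $\zeta$ is standard normal and independent of $\mathcal F$.

By uniform integrability, the first expectation in (\ref{gain}) tends to $\frac12E[\tr(G\Sigma)]$, and $\bE[\hat GN_n]\to0$. Both functions are bounded in $C^2(D)$, so they converge in $C^1(D)$. This proves the convergence in the theorem. As $G$ is positive definite, the limit vanishes only if $\Sigma=0$ a.s. Since $X_r$ has a positive density for $r>0$, this means that $\mathfrak h(\cdot,\cdot,\theta)\equiv0$, that is, $\partial_\theta\mathfrak c(\cdot,\cdot,\theta)\equiv0$.\qed

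\end{document}
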